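# The last cycle of random walk on an infinite Ramanujan graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons and Peres proved that the times spent by simple random walk in nontrivial cycles of an infinite $d$-regular Ramanujan graph a.s. have density 0. We determine how late the last such time, $\tau$, can be. The largest possible value of $\mathbf P[\tau\ge n]$ is asymptotic to $d^2/\big((d-2)^2\sqrt{d-1}\,n\big)$. We find the exact constant under every lower bound on the girth, and show that the scaling limits of the tail of $\tau$ are precisely the measures that obey a Hardy inequality. On an arbitrary infinite regular graph, the density of nontrivial cycle times is at most linear in the excess of the spectral radius over that of the tree. On a Ramanujan graph, the chance of lying on a nontrivial cycle of length at most $L$ at time $n$ is $O\big((d-1)^{L/2}n^{-3/2}\big)$. Both bounds are of optimal order.

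## 1. Introduction

A *backtrack* in a path is an edge followed at once by its reversal. A cycle, that is, a closed path, is *nontrivial*, or an *NT-cycle*, if repeated erasure of backtracks does not reduce it to a point. Equivalently, its lift to the universal cover is not closed. We study how often random walk can traverse such cycles in a graph whose spectral radius is as small as possible.

Fix $d\ge3$ and write
$$b:=d-1,\qquad v:=(d-2)/d,\qquad \rho_0:=2\sqrt b/d .$$
The *spectral radius* $\rho(G)$ of an infinite connected $d$-regular multigraph $G$ is the norm on $\ell^2$ of the transition operator $P$ of simple random walk. On the $d$-regular tree $T$, the walk has speed $v$ and spectral radius $\rho_0$. Always $\rho(G)\ge\rho_0$, and $G$ is called *Ramanujan* in the case of equality.

Kesten (1959) showed that a Ramanujan Cayley graph must be a tree. Abért, Glasner and Virág (2016) did the same for unimodular random graphs, and asked whether random walk on any infinite Ramanujan graph is unlikely to be on a short cycle at a large time. For Schreier graphs of cogrowth strictly less than $\sqrt b$, this follows from the work of Grigorchuk, Kaimanovich and Nagnibeda (2012). The general case is due to Lyons and Peres (2015). Fraczyk (2020) later gave another proof of an averaged form, and Gekhtman and Levit (2023) proved related results in negative curvature.

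Let $X_1,X_2,\dots$ be the oriented edges taken by simple random walk from a vertex $o$, and let $W_0=o,W_1,\dots$ be its vertices. A time $n$ is an *NT-cycle time* if $(X_s,\dots,X_t)$ is an NT-cycle for some $s\le n\le t$. The main result of Lyons and Peres (2015), their Theorem 1.1, says that on a Ramanujan graph these times a.s. have density 0. Let $\tau$ be the supremum of the NT-cycle times, with $\tau:=0$ if there are none. Our main result is the asymptotically exact bound for the tail of $\tau$.

Let $\mathcal R_g$ be the class of rooted infinite $d$-regular Ramanujan graphs with no simple cycle of length less than $g$. Thus $\mathcal R_1$ contains all the Ramanujan multigraphs and $\mathcal R_3$ the simple ones. Put
$$a_1:=\frac1{\sqrt b},\qquad a_\ell:=\frac{d\,b^\ell\,(b^{\ell/2}-1)}{(1+b^\ell)(1+b^{\ell+1})}\quad(\ell\ge2),\qquad \kappa_g:=\frac1{v^2}\max_{\ell\ge g}a_\ell .$$
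For $\ell\ge2$, we have $a_\ell\le d/\big(b(b^{\ell/2}+1)\big)\le1/b$. Hence the maximum is attained, and
$$\kappa_1=\frac{d^2}{(d-2)^2\sqrt{d-1}} .$$

**Theorem 1.1.** *For every $g\ge1$,*
$$\lim_{n\to\infty}\ \sup_{(G,o)\in\mathcal R_g} n\,\mathbf P[\tau\ge n]=\kappa_g. \tag{1.1}$$
*In particular, $\tau<\infty$ a.s. on every infinite Ramanujan graph. For a graph that does not vary with $n$, the best constants are*
$$\sup_{(G,o)\in\mathcal R_g}\limsup_{n\to\infty}n\,\mathbf P[\tau\ge n]=\kappa_g,\qquad \sup_{(G,o)\in\mathcal R_g}\liminf_{n\to\infty}n\,\mathbf P[\tau\ge n]=\frac{\kappa_g}4. \tag{1.2}$$

The factors 1 and $1/4$ are those in the nonoscillation criteria of Hille (1948). The reason is the following complete description of the tail.

**Theorem 1.2.** *Given $(G_n,o_n)\in\mathcal R_g$, let $\nu_n$ be the measure $n\,\mathbf P[\tau/n\in\cdot\,]$ on $(0,\infty)$ for the walk on $G_n$. Every subsequential vague limit $\nu$ of $\langle\nu_n\rangle$ satisfies*
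$$\int\varphi^2\,d\nu\le\kappa_g\int_0^\infty\varphi'(t)^2\,dt \tag{1.3}$$
*for all Lipschitz $\varphi$ with compact support in $(0,\infty)$. Conversely, every measure satisfying (1.3) is the vague limit of $\nu_n$ for some sequence $(G_n,o_n)\in\mathcal R_g$.*

Next we drop the Ramanujan hypothesis. Theorem 4.2 of Lyons and Peres (2015) bounds the density of NT-cycle times by a quantity of order $\sqrt\varepsilon\log^2(1/\varepsilon)$ for small $\varepsilon=\rho(G)-\rho_0$. For unimodular graphs and cycles of a fixed length, Abért, Glasner and Virág (2016) have a bound linear in $\varepsilon$. A linear bound in fact holds for all graphs and all lengths together. Here and below, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

**Theorem 1.3.** *Let $N_n$ be the number of NT-cycle times in $[1,n]$. On every infinite $d$-regular graph,*
$$\limsup_{n\to\infty}N_n/n\le C\big(\rho(G)-\rho_0\big)\quad\text{a.s.}$$
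*If $G$ is Ramanujan, then $\mathbf E[e^{cN_\infty}]\le2$. For every $\varepsilon\in(0,1)$, there is a graph with $\rho(G)\le\rho_0+\varepsilon$ and $\liminf_n N_n/n\ge c\varepsilon$ a.s.*

Finally, let $\operatorname{sys}(x)$ be the length of the shortest NT-cycle that visits $x$. Theorem 1.2 of Lyons and Peres (2015) states that $\mathbf P[\operatorname{sys}(W_n)\le L]\to0$ on a Ramanujan graph for each fixed $L$. We obtain the optimal dependence on both $n$ and $L$.

**Theorem 1.4.** *Let $G$ be an infinite $d$-regular Ramanujan graph.*

(i) *For all $n,L\ge1$,*
$$\mathbf P[n\text{ is an NT-cycle time}]\le Cn^{-3/2},\qquad \mathbf P[\operatorname{sys}(W_n)\le L]\le Cb^{L/2}n^{-3/2}.$$

(ii) *If $L_n\ge1$ is nondecreasing and $\sum_n b^{L_n/2}n^{-2}<\infty$, then a.s. $\operatorname{sys}(W_n)>L_n$ for all large $n$. In particular, $\liminf_n\operatorname{sys}(W_n)/\log_bn\ge2$ a.s.*

*There is a single Ramanujan graph on which all of this is sharp: for each $L$, each inequality in (i) is reversed for infinitely many $n$ when $C$ is replaced by $c$, and whenever the series in (ii) diverges, a.s. $\operatorname{sys}(W_n)\le L_n$ infinitely often.*

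We do not determine the best constants in Theorems 1.3 and 1.4, and our examples for those two theorems have loops.

The proofs have three ingredients. In Section 2, we get the correct orders of magnitude by testing $P$ against the square root of the Green function. This is a standard source of Hardy inequalities; see Li and Wang (2006), Devyver, Fraas and Pinchover (2014), and Keller, Pinchover and Pogorzelski (2018). In Section 3, we get the exact constant by building many nonbacktracking cycles out of the cycles that the walk might traverse. That general strategy is due to Lyons and Peres. Our cycles are products with controlled cancellation, and we decode them by Nielsen's argument, as in Grigorchuk, Kaimanovich and Nagnibeda (2012). In Section 4, we construct extremal graphs by inserting sparse cycles into a tree. Trees with loops were proposed as test cases by Abért, Glasner and Virág (2016).

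The *cogrowth* $\operatorname{cogr}(G)$ is the limsup of the $n$th root of the number of nonbacktracking cycles of length $n$ from a given vertex. The last edge of such a cycle may be the reversal of its first, and the choice of vertex is immaterial. We use the cogrowth formula of Grigorchuk (1980) and Northshield (1992) in the following form; see Lyons and Peres (2015), Theorem 1.3.

**Theorem 1.5** (Cogrowth formula). *For $\lambda\ge\sqrt b$, a connected $d$-regular multigraph satisfies $\operatorname{cogr}(G)\le\lambda$ and only if it does, provided $\lambda\le b$, the inequality $d\rho(G)\le\lambda+b/\lambda$; that is, for $\sqrt b\le\lambda\le b$,*
$$\operatorname{cogr}(G)\le\lambda\iff d\rho(G)\le\lambda+b/\lambda .$$

Our conventions are those of Lyons and Peres. An oriented edge $e$ has tail $e^-$ and head $e^+$. A loop has one orientation, is its own reversal, and adds 1 to the degree. A loop is a simple cycle of length 1, and two parallel edges form one of length 2.

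Let $\widehat W$ be the lift of $W$ to $T$, started at the root. Write $|x|$ for the level of $x\in T$ and put $D_n:=|\widehat W_n|$. The walk on $T$ hits a given vertex at distance $m$ with probability $b^{-m}$. The process $D$ differs from a biased walk on $\mathbb Z$ with drift $v$ by at most twice its number of visits to 0, which is geometric. The last vertices that $\widehat W$ visits at levels $0,1,2,\dots$ form a uniform ray, whose projection $Y_0,Y_1,\dots$ is nonbacktracking random walk on $G$. We often use the bound $P^n(x,y)\le\rho(G)^n$.

## 2. Expected numbers of cycles

In this section, we assume that $\rho:=\rho(G)\le(1+\rho_0)/2$ and write $\varepsilon:=\rho-\rho_0$.

**Proposition 2.1.** *There is a set $S$ of vertices, depending on $o$, that meets every NT-cycle and satisfies*
$$\sum_{t\le n}\mathbf P[W_t\in S]\le C(1+\varepsilon n)\qquad(n\ge1). \tag{2.1}$$
*If $\varepsilon=0$, then also*
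$$\sum_{t\ge n}\mathbf P[W_t\in S]\le C/n\qquad(n\ge1). \tag{2.2}$$

*Proof.* Let $\mathcal G(x):=\sum_tP^t(o,x)$. Lifting to $T$ shows that $\mathcal G(x)$ equals $b/(b-1)$ times the sum of $b^{-\text{length}}$ over the nonbacktracking paths from $x$ to $o$. For $x\ne o$ and $e^-=x$, let $y_e$ be the fraction of this sum that comes from paths beginning with $e$. Then
$$\sum_{e^-=x}y_e=1,\qquad \mathcal G(e^+)=\big(by_e+(1-y_e)/b\big)\,\mathcal G(x). \tag{2.3}$$
In particular, $\mathcal G(e^+)\ge\mathcal G(x)$ iff $y_e\ge1/d$.

Let $S$ consist of $o$ and all $x\neq o$ for which at least two edges from $x$ have $y_e\ge1/d$. On a simple cycle of length at least 2, a vertex that minimizes $\mathcal G$ belongs to $S$. A loop at $x\ne o$ has $y_e=1/d$, so some other edge from $x$ has $y_e\ge1/d$, and again $x\in S$. Thus $G\setminus S$ is a forest, and $S$ meets every NT-cycle.

Put $u:=\sqrt{\mathcal G}$. The function $F(y):=(by+(1-y)/b)^{1/2}$ has $F''\le-c$ on $[0,1]$, whence $F(y)\ge y\sqrt b+(1-y)/\sqrt b+cy(1-y)$. Summing over the edges from $x$ gives
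$$Pu(x)\ge\big(\rho_0+c\mathbf 1_S(x)\big)u(x)\qquad(x\ne o).$$
For finitely supported $f$, write $\nabla f(e):=f(e^+)-f(e^-)$. Then
$$\rho\sum_x\mathcal Gf^2\ge\langle uf,P(uf)\rangle=\sum_xf^2u\,Pu-\frac1{2d}\sum_eu(e^-)u(e^+)\nabla f(e)^2 .$$
By (2.3), the values of $\mathcal G$ at neighbors differ by a factor of at most $b$. Therefore, when $f(o)=0$,
$$\sum_{x\in S}\mathcal Gf^2\le C\varepsilon\sum_x\mathcal Gf^2+C\sum_e\mathcal G(e^-)\nabla f(e)^2. \tag{2.4}$$

We shall take $f$ to be a function of $h:=\log_b(\mathcal G(o)/\mathcal G)$, which is nonnegative and 1-Lipschitz. We first bound the level sets of $h$. We have $\mathcal G\in\ell^2$ and $(I-P)\mathcal G=\mathbf 1_{\{o\}}$. For $t>0$, the truncation $q:=\mathcal G\wedge t$ satisfies $(\nabla q)^2\le\nabla q\,\nabla\mathcal G$, so
$$(1-\rho)\,t^2\,|\{\mathcal G\ge t\}|\le\langle(I-P)q,q\rangle\le\langle(I-P)\mathcal G,q\rangle\le t .$$
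Since $1\le\mathcal G(o)\le C$, it follows that for $k\ge0$,
$$|\{h\le k\}|\le Cb^k,\qquad\sum_{h(x)\le k}\mathcal G(x)\le C(k+1). \tag{2.5}$$

Given $1\le m\le M$, let $\psi$ rise linearly from 0 to 1 on $[0,m]$, equal 1 on $[m,M]$, fall linearly to 0 on $[M,2M]$, and vanish thereafter. For $f:=\psi\circ h$,
$$|\nabla f(e)|\le m^{-1}\mathbf 1_{[h(e^-)\le m+1]}+M^{-1}\mathbf 1_{[h(e^-)\le2M+1]} .$$
Hence (2.4) and (2.5) yield
$$\sum_{x\in S,\ m\le h(x)\le M}\mathcal G(x)\le C(1/m+\varepsilon M).$$
As $h(W_t)\le t$, we obtain (2.1) by choosing $m=1$ and $M=n$, and using (2.5) for $\{h<1\}$.

If $\varepsilon=0$, let $M\to\infty$. The left side of (2.2) is then at most $C/m+Cb^m\sum_{t\ge n}\rho^t$. Take $m:=\max\{1,cn\}$ with $c$ so small that $b^c\rho<1$. ∎

Let $I_{s,k}$ be the indicator that $(X_{s+1},\dots,X_{s+k})$ is an NT-cycle.

**Lemma 2.2.** *For $s\ge0$ and $k\ge1$,*
$$\mathbf E[I_{s,k}]\le2\rho^{k/2}\sum_{0\le i\le k/2}\mathbf P[W_{s+i}\in S].$$

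*Proof.* Either an NT-cycle or its reversal visits $S$ during its first half, and the two are equally likely given the walk up to time $s$. After a visit at time $s+i$, the conditional chance of being at $W_s$ at time $s+k$ is at most $\rho^{k-i}$. ∎

Together with (2.1), this shows that for every starting vertex,
$$\sum_{s<n}\mathbf E[I_{s,k}]\le Ck^2\rho^{k/2}(1+\varepsilon n). \tag{2.6}$$

**Proposition 2.3.** *If $G$ is Ramanujan, then $\mathbf P[\tau\ge n]\le C/n$ and $\mathbf E[e^{cN_\infty}]\le2$.*

*Proof.* We have $\mathbf P[\tau\ge n]\le\sum_{s+k\ge n}\mathbf E[I_{s,k}]$. The terms with $s\ge n/2$ total at most $C/n$ by Lemma 2.2 and (2.2). Those with $k\ge n/2$ total at most $Ce^{-cn}$ by (2.6).

Thus $N_\infty<\infty$ a.s. Take a minimal family of NT-cycles whose time intervals cover all NT-cycle times. Alternate members of the family are disjoint in time, so there are disjoint NT-cycles whose lengths $k_i$ add up to at least $N_\infty/2$. Expanding $\prod_i\big(1+(e^{2ck_i}-1)\big)$, we see that $e^{cN_\infty}$ is at most the sum of $\prod_i(e^{2ck_i}-1)$ over all finite families of disjoint NT-cycles of the walk. By the Markov property, this sum has expectation at most $\sum_{j\ge0}A^j$, where
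$$A:=\sup_x\sum_{s,k}(e^{2ck}-1)\,\mathbf E_x[I_{s,k}].$$
By (2.6), $A\le1/2$ for small $c$. ∎

## 3. Lassos

The constant $a_\ell$ compares the chance of going around a cycle with the contribution of that cycle to the cogrowth. Indeed, $a_\ell=\pi_\ell/\omega_\ell$, where
$$\pi_1:=\frac1b,\quad\omega_1:=\frac1{\sqrt b},\qquad \pi_\ell:=\frac{2d\,b^\ell}{(1+b^\ell)(1+b^{\ell+1})},\quad\omega_\ell:=\frac2{b^{\ell/2}-1}\quad(\ell\ge2).$$

Let $\zeta$ be a simple cycle of length $\ell$ through $x$, and let $\hat x$ be a lift of $x$. The component of the preimage of $\zeta$ that contains $\hat x$ is a single edge if $\ell=1$ and a doubly infinite line otherwise. Say that a walk from $\hat x$ *winds around* $\zeta$ if it crosses $\ell$ distinct edges of this component. Such a walk visits two lifts of one vertex, so its projection traverses an NT-cycle.

**Lemma 3.1.** *Simple random walk from $\hat x$ winds around $\zeta$ with probability $\pi_\ell$.*

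*Proof.* This is clear for $\ell=1$, so let $\ell\ge2$. From a vertex of the line, the chance $y$ that the next edge of the line to be crossed is a specified incident one satisfies $y=1/d+(d-2)y/(db)$. Thus $y=1/(b+1/b)$, and $i\mapsto b^{\pm i}$ are harmonic for the induced killed walk on the line.

When the number of crossed edges first equals $m$, the visited vertices of the line can be labeled $1,\dots,m+1$ with the walk at 1. The chance of then reaching 0 or $m+2$ is $b(1+b^m)/(1+b^{m+2})$. The product of these numbers over $0\le m<\ell$ is $\pi_\ell$. ∎

Fix an integer $r\ge3$. A *lasso* is a triple $\gamma=(\sigma,\zeta,m)$ such that:

- the *stem* $\sigma$ is a nonbacktracking path with vertices $x_0=o,\dots,x_s$, where $s>r$;
- $\zeta$ is an oriented simple cycle from $x_s$ of length $\ell\le\sqrt s$;
- $x_r,\dots,x_s$ are distinct, and among them only $x_s$ lies on $\zeta$;
- $m$ is a positive integer, with $m=1$ if $\ell=1$.

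Writing a bar for reversal, we associate to $\gamma$ the nonbacktracking cycle $\sigma\zeta^m\bar\sigma$. Define the *weight* and *height* of $\gamma$ by
$$w_\gamma:=b^{-s-m\ell/2},\qquad j_\gamma:=s-\lceil\sqrt s\,\rceil\ge r/3 .$$
The lassos with a given stem and a given unoriented cycle have total weight $b^{-s}\omega_\ell$. Let $\mu_r$ be the measure that puts mass $w_\gamma$ at $j_\gamma$ for each lasso, and let $|\mu_r|$ be its total mass.

**Proposition 3.2.** *There are numbers $\eta_r\to0$, depending only on $d$ and $r$, with the following property. If $G$ is Ramanujan, then $|\mu_r|\le C/r$, and every bounded Lipschitz $\psi\ge0$ with $\psi(0)=0$ satisfies*
$$\int\psi^2\,d\mu_r\le\frac1v\int_0^\infty\psi'(t)^2\,dt+\eta_r\|\psi\|_\infty^2\,|\mu_r| .$$

*Proof.* It suffices to prove these bounds for the measure $\mu$ defined by an arbitrary finite set of lassos. Write $|\sigma\wedge\sigma'|$ for the length of the longest common initial segment of two stems. Say that two lassos *diverge* if neither stem is an initial segment of the other.

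Suppose that $\gamma_i$ and $\gamma_{i+1}$ diverge for $1\le i<k$. Concatenate the cycles of $\gamma_1,\dots,\gamma_k$ and erase backtracks. At each junction, exactly the common initial segment of the two stems cancels. The result is a nonbacktracking cycle $\mathcal P$ with
$$b^{-|\mathcal P|/2}=\prod_{i\le k}w_{\gamma_i}\prod_{i<k}b^{|\sigma_i\wedge\sigma_{i+1}|} .$$

We claim that $\mathcal P$ determines $\gamma_1,\dots,\gamma_k$. It begins with $\sigma_1\zeta_1^{m_1}$, followed by the reversal of the last edge of $\sigma_1$. Read the vertices of $\mathcal P$ from index $r$ onward. The first repetition identifies $\sigma_1$ and $\zeta_1$, and the number of consecutive copies of $\zeta_1$ is $m_1$. Now cancel $\sigma_1\zeta_1^{m_1}\bar\sigma_1$ in the fundamental group and repeat. This proves the claim.

Define a symmetric matrix by $M(\gamma,\gamma'):=\sqrt{w_\gamma w_{\gamma'}}\,b^{|\sigma\wedge\sigma'|}$ for diverging pairs and 0 otherwise. By the claim, $\langle\sqrt w,M^{k-1}\sqrt w\rangle$ is a sum of $b^{-|\mathcal P|/2}$ over distinct nonbacktracking cycles from $o$ of length $O(k)$. Since $\operatorname{cogr}(G)\le\sqrt b$ by Theorem 1.5, it is at most $e^{o(k)}$. The Perron–Frobenius theorem now gives $\|M\|\le1$. Thus, for bounded $f\ge0$ and $z_\gamma:=w_\gamma f(j_\gamma)$,
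$$\sum_{\gamma,\gamma'\text{ diverge}}b^{|\sigma\wedge\sigma'|}z_\gamma z_{\gamma'}\le\int f^2\,d\mu. \tag{3.1}$$

To include the remaining pairs, we lower the exponent to $k(\gamma,\gamma'):=\min\{|\sigma\wedge\sigma'|,j_\gamma,j_{\gamma'}\}$. A given stem of length $s$ admits at most $b^\ell$ cycles of length $\ell$. Hence the sum of $b^{j_\gamma}w_\gamma$ over the lassos with that stem is at most
$$Cb^{-\sqrt s}\sum_{\ell\le\sqrt s}b^{\ell/2}\le Cb^{-\sqrt s/2}.$$
Each $\sigma'$ has at most one initial segment of each length. With $\eta_r:=2C\sum_{s>r}b^{-\sqrt s/2}$, we deduce from (3.1) that
$$\sum_{\gamma,\gamma'}b^{k(\gamma,\gamma')}z_\gamma z_{\gamma'}\le\int f^2\,d\mu+\eta_r\|f\|_\infty^2|\mu|. \tag{3.2}$$

For a nonbacktracking path $\mathcal Q$ from $o$ of length $i$, let $Z(\mathcal Q)$ be the sum of $z_\gamma$ over the lassos with $j_\gamma\ge i$ whose stem begins with $\mathcal Q$. There are $db^{i-1}$ such paths. Since $b^k\ge\sum_{i=1}^k(b-1)b^{i-1}$, the Cauchy–Schwarz inequality shows that the left side of (3.2) is at least
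$$\sum_{i\ge1}(b-1)b^{i-1}\sum_{|\mathcal Q|=i}Z(\mathcal Q)^2\ge v\sum_{i\ge1}\Big(\sum_{j_\gamma\ge i}z_\gamma\Big)^2 .$$
Therefore,
$$v\int_0^\infty\Big(\int_{(t,\infty)}f\,d\mu\Big)^2dt\le\int f^2\,d\mu+\eta_r\|f\|_\infty^2|\mu|. \tag{3.3}$$

Taking $f=1$ gives $v(r/3)|\mu|\le1+\eta_r$, which is the first assertion. For the second, write
$$\int\psi^2\,d\mu=\int_0^\infty\psi'(t)\int_{(t,\infty)}\psi\,d\mu\,dt$$
and call this quantity $I$. By the Cauchy–Schwarz inequality and (3.3), $I^2\le A(I+B)$, where $A:=v^{-1}\int(\psi')^2$ and $B:=\eta_r\|\psi\|_\infty^2|\mu|$. Hence $I\le A+B$. ∎

## 4. Trees with sparse cycles

Fix $\ell\ge1$. Let $r_j$ and $k_j$ ($j\ge1$) be finite or infinite sequences of positive integers such that
$$t_j:=r_j-k_j>r_{j-1},\qquad r_0:=0 .$$
For each vertex at level $t_j$ of $T$, *mark* one of its descendants at level $r_j$. The set $U_j$ of these marks occupies a fraction $\delta_j:=b^{-k_j}$ of its level. Let $U:=\bigcup_jU_j$.

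We modify $T$ at each mark $x$. If $\ell=1$, delete one child of $x$ with its descendants and add a loop at $x$. If $\ell\ge2$, delete two children with their descendants, add a simple cycle through $x$ and $\ell-1$ new vertices, and hang unmarked trees from the new vertices so that all degrees equal $d$. Let $G$ be the component of the root, $o$. It is infinite and $d$-regular, and its only simple cycles are the added ones. Put
$$p_j:=\frac db\,\pi_\ell\,\delta_j,\qquad\Delta:=\sum_jj\delta_j,\qquad Q_{ij}:=\sqrt{p_ip_j}\,(r_i\wedge r_j).$$
We have $Q=RR^*$ for $(Rf)_j:=\sqrt{p_j}\int_0^{r_j}f$. Thus $\|Q\|$ is the best constant in
$$\sum_jp_j\psi(r_j)^2\le\|Q\|\int_0^\infty\psi'(t)^2\,dt\qquad(\psi(0)=0), \tag{4.1}$$
and only nondecreasing $\psi$ need be tested.

Distances between marks will be measured in $T$. For $x\in U_i$ and $i\le j$,
$$\sum_{z\in U_j\setminus\{x\}}b^{-\operatorname{dist}(x,z)}\le3\delta_j. \tag{4.2}$$
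Indeed, the marks $z$ in this sum whose last common ancestor with $x$ lies $m$ generations above $x$ are at distance $r_j-r_i+2m$, and there are at most $(d/b)\delta_jb^{r_j-r_i+m}$ of them. Sum over $m$ and use $d/(b-1)\le3$.

**Lemma 4.1.** (i) *If $\|Q\|\le(1-5\sqrt\Delta)\,a_\ell/v$, then $G$ is Ramanujan.*

(ii) *If $\ell=1$, $k_j=k$ and $r_j=jL$ for all $j\ge1$, where $L:=b^k\ge8$, then $\rho(G)\le\rho_0\cosh(2/L)$.*

*Proof.* Let $\lambda\ge\sqrt b$ and $\beta:=\sqrt b/\lambda$. Define a matrix on $U$ by $K(x,z):=\lambda^{-\operatorname{dist}(x,z)}\mathbf 1_{[x\ne z]}$. Put $\omega(\lambda):=1/\lambda$ if $\ell=1$ and $\omega(\lambda):=2/(\lambda^\ell-1)$ otherwise.

A nonbacktracking cycle from a mark $x_0\in U_1$ alternates between geodesics of $T$ and runs around the added cycles, with consecutive runs occurring at different marks. The sum of $\lambda^{-\text{length}}$ over the possible runs at one mark is $\omega(\lambda)$. Hence, for $\lambda'>\lambda$, the sum of $(\lambda')^{-\text{length}}$ over all such cycles is at most
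$$\sum_{m\ge1}\omega(\lambda')^m\big((I+K)K^{m-1}(I+K)\big)(x_0,x_0).$$
It follows that $\operatorname{cogr}(G)\le\lambda$ whenever $\omega(\lambda)\|K\|\le1$.

Consider the block $K_{ij}$ of $K$ on $U_i\times U_j$, where $i\le j$. Split it according to whether the last common ancestor of $x$ and $z$ has level less than $t_i$. Given $x\in U_i$ and $m<t_i$, exactly $c_m\delta_jb^{r_j-m}$ marks $z\in U_j$ have that ancestor at level $m$, where $c_0:=1$ and $c_m:=(b-1)/b$ for $m\ge1$. The same count holds with $i$ and $j$ exchanged. Thus the first part of the block has row sums and column sums
$$\delta_jb^{(r_j-r_i)/2}\beta^{r_j-r_i}\Lambda_i\quad\text{and}\quad\delta_ib^{(r_i-r_j)/2}\beta^{r_j-r_i}\Lambda_i,\qquad\Lambda_i:=\sum_{m<t_i}c_m\beta^{2(r_i-m)} .$$
Its norm is at most their geometric mean.

The second part vanishes if $i=j$. Otherwise, each of its columns has only one nonzero entry, so its norm is the largest $\ell^2$-norm of a row, which (4.2) bounds. Altogether,
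$$\|K_{ij}\|\le\beta^{r_j-r_i}\Big(\sqrt{\delta_i\delta_j}\,\Lambda_i+\sqrt{3\delta_j}\,\mathbf 1_{[i<j]}\Big), \tag{4.3}$$
and $\|K\|$ is at most the norm of the symmetric matrix formed by these bounds.

For (i), take $\lambda=\sqrt b$, so that $\omega(\lambda)=\omega_\ell\le2$ and $\Lambda_i\le(b-1)r_i/b$. The second terms in (4.3) form a matrix of Hilbert–Schmidt norm at most $\sqrt{6\Delta}$. Hence
$$\omega_\ell\|K\|\le(v/a_\ell)\|Q\|+5\sqrt\Delta\le1.$$

For (ii), take $\lambda=\sqrt b\,e^{2/L}\le b$, so that $\Lambda_i\le(1-e^{-4/L})^{-1}\le L/2$. With $q:=1/(e^2-1)$, the row sums of the matrix of bounds are at most $\frac12(1+2q)+\sqrt3\,q<1$. In both cases, Theorem 1.5 completes the proof. ∎

Let $H$ be the first time that the walk on $G$ visits a mark.

**Lemma 4.2.** *For every $j$, we have $(1-3\Delta)p_j\le\pi_\ell\,\mathbf P[H<\infty,\ W_H\in U_j]\le p_j$.*

*Proof.* Until time $H$, the walk is simple random walk on $T$. The upper bound holds because $\sum_{x\in U_j}b^{-|x|}=(d/b)\delta_j$.

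On $T$, the chance of hitting $z$ and afterwards $x$ is $b^{-|z|-\operatorname{dist}(z,x)}$. By (4.2), the sum of this over distinct $z\in U_i$ and $x\in U_j$ is at most $3(d/b)\delta_i\delta_j$; when $i>j$, first replace $b^{-|z|}$ by $b^{-|x|}$. Subtracting these terms for all $i$ gives the lower bound. ∎

## 5. Proofs of Theorems 1.1 and 1.2

Let $\mathtt{Good}(r)$ be the event that for every $t\ge r$,
$$|D_t-vt|\le t^{2/3}\qquad\text{and}\qquad W_s\ne W_t\ \text{ for all } s<t-t^{1/3}.$$
By Hoeffding's inequality and the bound $\mathbf P[W_s=W_t]\le\rho_0^{\,t-s}$, this event fails with probability at most $Ce^{-cr^{1/3}}$ on any Ramanujan graph. All the upper bounds follow from the next statement.

**Proposition 5.1.** *Let $\varphi\ge0$ be Lipschitz, zero on some interval $[0,\alpha]$ with $\alpha>0$, and constant near $\infty$. Then*
$$\limsup_{n\to\infty}\ \sup_{(G,o)\in\mathcal R_g}n\,\mathbf E\big[\varphi(\tau/n)^2\big]\le\kappa_g\int_0^\infty\varphi'(t)^2\,dt .$$

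*Proof.* All error terms below are uniform in $(G,o)$. Put $r:=\lfloor\alpha vn/4\rfloor$. Let $\tau_1$ be the first $t>r$ at which the unoriented edges $X_{r+1},\dots,X_t$ do not form a tree. This is a stopping time. If it is finite, then $X_{\tau_1}$ is a new edge leading to an old vertex, so an NT-cycle ends at time $\tau_1$.

Let $\mathtt{Late}$ be the event that $\tau_1<\infty$ and the walk restarted at $\tau_1$ has an NT-cycle time of at least $\sqrt n$. Two applications of Proposition 2.3 give
$$\mathbf P(\mathtt{Late})\le C/(r\sqrt n)=o(1/n).$$

Suppose that $\alpha n\le\tau<\infty$ and that $\mathtt{Good}(r)\setminus\mathtt{Late}$ occurs, with $n$ large. An NT-cycle ends at time $\tau$, and it begins no earlier than $\tau-\tau^{1/3}>r$. Hence $\tau_1\le\tau$. Either this cycle begins before $\tau_1$, or $\tau<\tau_1+\sqrt n$. In both cases,
$$\tau_1=(1+o(1))\,\tau. \tag{5.1}$$

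Let $\xi$ be the last time with $D_\xi=r$, so that $r\le\xi\le\alpha n/2$. The NT-cycle that ends at $\tau_1$ begins at a time $s_1\ge\tau_1-\tau_1^{1/3}>\xi$. The edges $X_{\xi+1},\dots,X_{\tau_1-1}$ form a tree $\mathcal T$. Adding $X_{\tau_1}$ creates exactly one simple cycle $\zeta$, all of whose edges are used between times $s_1$ and $\tau_1$. Its length is therefore $\ell\le\tau_1^{1/3}$.

Let $x$ be the vertex of $\zeta$ nearest to $W_\xi$ in $\mathcal T$. Between times $\xi$ and $\tau_1-1$, the lifted walk traces an isomorphic copy of $\mathcal T$ in the subtree of $T$ rooted at $\widehat W_\xi$. Let $\hat x$ be the lift of $x$ in this copy, and let $\sigma$ be the projection of the geodesic from the root to $\hat x$. Since $\hat x$ is visited during $[s_1,\tau_1)$, the length of $\sigma$ is $s=(1+o(1))v\tau$. In particular, $s>r$ and $\ell\le\sqrt s$. From index $r$ onward, $\sigma$ is the path in $\mathcal T$ from $W_\xi$ to $x$. Thus $(\sigma,\zeta,1)$ is a lasso of height $j=(1+o(1))v\tau$.

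The lifts of the $\ell-1$ edges of $\zeta$ in $\mathcal T$, together with the lift of $X_{\tau_1}$, show that the walk winds around $\zeta$ after first reaching $\hat x$. For given $\sigma$ and unoriented $\zeta$, the event of reaching $\hat x$ and then winding has probability $b^{-s}\pi_\ell$ by Lemma 3.1. This is $a_\ell$ times the total weight of the corresponding lassos, and $a_\ell\le v^2\kappa_g$.

Put $\psi(t):=\varphi(t/(vn))$. Our assumptions on $\varphi$ give $\varphi(\tau/n)^2\le\psi(j)^2+o(1)$. Summing over $\sigma$ and $\zeta$ and applying Proposition 3.2, we obtain
$$\mathbf E\big[\varphi(\tau/n)^2\big]\le v^2\kappa_g\int\big(\psi^2+o(1)\big)\,d\mu_r+o(1/n)\le\frac{\kappa_g}n\int_0^\infty\varphi'(t)^2\,dt+o(1/n).\qquad∎$$

*Proof of Theorem 1.2.* The necessity of (1.3) is Proposition 5.1 applied to $|\varphi|$.

Conversely, let $\nu$ satisfy (1.3). The derivatives of the test functions are dense in $L^2(0,\infty)$, so by Fatou's lemma, (1.3) extends to all absolutely continuous $\varphi$ with $\varphi(0)=0$. In this form, only nondecreasing $\varphi$ need be tested. Hence (1.3) is preserved by removing mass or moving it to the left. The measures that arise as limits form a vaguely closed set, by a diagonal argument. We may therefore assume that $\nu$ consists of finitely many atoms, of masses $m_i$ at points $y_i>0$, and satisfies (1.3) with constant $\theta\kappa_g$ for some $\theta<1$.

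Choose $\ell\ge g$ with $a_\ell=v^2\kappa_g$. For large $n$, let $G_n$ be the graph of Section 4 in which every $k_j$ equals $k:=\lceil\log_b(n\log n)\rceil$. All $p_j$ then equal one number $p$, of order $1/(n\log n)$. For each $i$, use $\lfloor m_i/(np)\rfloor$ levels $r_j$, spaced $k+1$ apart and starting at $\lfloor vy_in\rfloor$.

There are $O(\log n)$ levels in all, so $\Delta\to0$, and those belonging to atom $i$ satisfy $r_j=(1+o(1))vy_in$. Replacing each $r_j$ by $vy_in$ changes the entries of $Q$ by factors $1+o(1)$. Comparison of (4.1) with (1.3) thus gives $\|Q\|\le(\theta+o(1))v\kappa_g$. Since $v\kappa_g=a_\ell/v$, Lemma 4.1 shows that $(G_n,o)\in\mathcal R_g$ for large $n$.

Distinct marks are more than $k$ apart. If the walk from a mark $x$ has $1\le\tau<k$, then the first simple cycle formed by its edges is the one at $x$, and it winds around that cycle. By Lemma 3.1 and Proposition 2.3,
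$$\pi_\ell\le\mathbf P_x[\tau\ge1]\le\pi_\ell+C/k .$$
The walk from $o$ uses no edge of a simple cycle before reaching a mark. It therefore has an NT-cycle iff $H<\infty$ and the walk restarted at $H$ has one. By Lemma 4.2, uniformly in $j$,
$$\mathbf P[\tau\ge1,\ W_H\in U_j]=(1+o(1))\,p .$$

On $\mathtt{Good}(r_1)$, the event $W_H\in U_j$ forces $H=(1+o(1))r_j/v$. Also, $\mathbf P[H<\infty]=O(1/n)$. The argument for (5.1), with $H$ in place of $\tau_1$, shows that $\tau\ge1$ implies $\tau=(1+o(1))H$ outside an event of probability $o(1/n)$. Summing over the levels of each atom gives $\nu_n\to\nu$. ∎

*Proof of Theorem 1.1.* In Proposition 5.1, let $\varphi$ rise linearly from 0 to 1 on $[\alpha,1]$ and stay at 1 thereafter. Letting $\alpha\downarrow0$ gives the upper bound in (1.1), and hence in the first part of (1.2). The lower bound in (1.1) follows by applying Theorem 1.2 to an atom of mass $\kappa_g/y$ at $y>1$ and letting $y\downarrow1$.

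Next, suppose that a fixed graph in $\mathcal R_g$ has $n\mathbf P[\tau\ge n]\ge\kappa$ for all large $n$. For $\varphi(t):=(\sqrt{t\wedge A}-1)^+$ with $A>1$,
$$n\,\mathbf E[\varphi(\tau/n)^2]=\int_1^A(1-t^{-1/2})\,n\mathbf P[\tau>tn]\,dt\ge(\kappa-o(1))(\log A-2).$$
Since $\int(\varphi')^2=\frac14\log A$, Proposition 5.1 gives $\kappa\le\kappa_g/4$ on letting $A\to\infty$.

It remains to give examples for (1.2). Choose $\ell\ge g$ with $a_\ell=v^2\kappa_g$ and fix $\theta\in(0,1)$. It is exponentially unlikely that $D$ reaches $vn/\theta$ by time $n$. Thus Lemmas 3.1 and 4.2 show that the graphs of Section 4 satisfy
$$\mathbf P[\tau\ge n]\ge(1-3\Delta)\sum_{j:\,r_j\ge vn/\theta}p_j-o(1/n). \tag{5.2}$$
Let $J$ be a large integer.

For the limsup, take $k_j:=jJ$ and $r_j:=\lfloor\theta v\kappa_g/p_j\rfloor$. Then $Q_{ij}\le\theta v\kappa_g\,b^{-J|i-j|/2}$, and $\Delta\to0$ as $J\to\infty$. For large $J$, we have $t_j>r_{j-1}$, and the graph is Ramanujan by Lemma 4.1. Using (5.2) at $n=\lfloor\theta r_j/v\rfloor$ gives
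$$\limsup_n n\mathbf P[\tau\ge n]\ge(1-3\Delta)\theta^2\kappa_g .$$

For the liminf, take
$$k_j:=\lceil3\log_b(j+J)\rceil,\qquad r_j:=\Big\lfloor\frac{\theta v\kappa_g}{4\sum_{i\ge j}p_i}\Big\rfloor .$$
Then $r_j$ has order $(j+J)^2$ and $r_{j+1}-r_j$ has order $j+J$, so $t_j>r_{j-1}$ when $J$ is large. Also, $\Delta\le1/J$. We have $\sum_{r_j\ge t}p_j\le\theta v\kappa_g/(4t)$ for all $t>0$, with asymptotic equality as $t\to\infty$. For nondecreasing $\psi$ with $\psi(0)=0$, the Cauchy–Schwarz inequality and Hardy's inequality $\int(\psi/t)^2\le4\int(\psi')^2$ give
$$\sum_jp_j\psi(r_j)^2\le\frac{\theta v\kappa_g}4\int_0^\infty\frac{2\psi(t)\psi'(t)}t\,dt\le\theta v\kappa_g\int_0^\infty\psi'(t)^2\,dt .$$
Hence the graph is Ramanujan for large $J$, and (5.2) gives
$$\liminf_n n\mathbf P[\tau\ge n]\ge(1-3\Delta)\theta^2\kappa_g/4 .$$
In both cases, let $J\to\infty$ and then $\theta\uparrow1$. ∎

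## 6. Density and nearby cycles

The examples in this section are the graphs of Section 4 with $\ell=1$. In such a graph, the nonbacktracking walk $Y$ first arrives at level $t_j$ from the previous level, and then descends uniformly for $k_j$ steps. These steps and the next one are completed by the time it first reaches level $t_{j+1}$. Provided $W$ is transient, $Y$ reaches every level, so its attempts to approach the successive marks are independent.

*Proof of Theorem 1.3.* The exponential moment was bounded in Proposition 2.3. For the density bound, we may assume that $\rho:=\rho(G)\le(1+\rho_0)/2$, since otherwise it is trivial. Put $\Psi(x):=\sum_kk\,\mathbf E_x[I_{0,k}]\le C$. Then
$$N_n\le\sum_{s<n}\sum_kkI_{s,k}=\sum_{s<n}\Psi(W_s)+Z_n,$$
where
$$Z_n:=\sum_kk\sum_{s<n}\big(I_{s,k}-\mathbf E[I_{s,k}\mid X_1,\dots,X_s]\big).$$
For fixed $k$, the centered terms have variance at most $\rho^k$ and are orthogonal when their indices differ by at least $k$. Thus $\|Z_n\|_2\le\sum_kk\sqrt{2kn\rho^k}\le C\sqrt n$, and $Z_n/n\to0$ a.s. along the squares. Since $N_n$ is nondecreasing,
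$$\limsup_nN_n/n\le\limsup_n\frac1n\sum_{s<n}\Psi(W_s)\quad\text{a.s.}$$

Divide the last sum into blocks of $L$ terms. The block sums are bounded, and by (2.6), each has conditional mean at most $C(1+(\rho-\rho_0)L)$ given the past. By the strong law for bounded martingale differences, the limsup is a.s. at most $C(1/L+\rho-\rho_0)$. Let $L\to\infty$.

For sharpness, take the graph of Lemma 4.1(ii), with $L=b^k\ge8$ the smallest power of $b$ such that
$$\rho_0\big(\cosh(2/L)-1\big)\le\min\{\varepsilon,(1-\rho_0)/2\}.$$
Then $L^{-2}\ge c\varepsilon$. Since $\mathbf P[\operatorname{dist}(o,W_n)\le cn]\le Cb^{cn}\rho^n$, a.s. $\operatorname{dist}(o,W_n)\ge cn$ for all large $n$. The same holds for $Y_n$, which $W$ visits at a time at least $n$.

On first reaching level $t_j$, the walk $Y$ goes straight to the mark and traverses its loop with probability $1/(bL)$, independently for different $j$. Hence a.s., for all large $m$, at least $cm/L^2$ of its first $m$ steps are loops. These steps are taken by $X$ at distinct times, all at most $(1+o(1))m/v$, and each of those is an NT-cycle time. ∎

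*Proof of Theorem 1.4.* Let $S_R$ be the set of vertices within distance $R$ of the set $S$ of Proposition 2.1. If $\operatorname{sys}(x)\le L$, then $x\in S_{\lfloor L/2\rfloor}$.

The function $\mathcal G_n(x):=\sum_{t\ge n}P^t(o,x)$ is superharmonic, so the average of its lift over a sphere of $T$ is at most its value at the center. Hence its sum over the ball of radius $R$ about $z$ in $G$ is at most $Cb^R\mathcal G_n(z)$. Summing over $z\in S$ and using (2.2), we get
$$\sum_{t\ge n}\mathbf P[W_t\in S_R]\le Cb^R/n. \tag{6.1}$$
Thus the chance that $\operatorname{sys}(W_n)\le L_n$ for some $n\in[2^{j-1},2^j]$ is at most $Cb^{L_{2^j}/2}2^{-j}$. By monotonicity, the sum of these bounds converges iff the series in (ii) does. The Borel–Cantelli lemma proves (ii).

The vertices $Y_m$ are visited by $W$ at strictly increasing times, the $m$th of which is at least $m$. Therefore (6.1) also holds with $Y$ in place of $W$. Given $D_n=m$, the law of $W_n$ is that of $Y_m$. Decomposing at the last zero of $D$ before time $n$, we have for $m\ge1$ that
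$$\mathbf P[D_n=m]\le\sum_{t<n}C\rho_0^{\,t}(n-t)^{-1/2}\le Cn^{-1/2}.$$
Consequently,
$$\mathbf P[W_n\in S_R]\le\mathbf P[D_n<vn/2]+Cn^{-1/2}\sum_{m\ge vn/2}\mathbf P[Y_m\in S_R]\le Cb^Rn^{-3/2}. \tag{6.2}$$
This gives the second bound in (i).

The chance that $n$ is an NT-cycle time is at most the sum of $\mathbf E[I_{s,k}]$ over $s<n\le s+k$. For $k\le n/2$, use Lemma 2.2 and (6.2) with $R=0$. For $k>n/2$, use $\mathbf E[I_{s,k}]\le\rho_0^k$. This gives the first bound in (i).

For sharpness, take $\ell=1$, $r_j:=2^{j+J}$ and $k_j:=\lceil\log_br_j\rceil+4$, with $J$ large. Then $\delta_j$ has order $1/r_j$ and $Q_{ij}\le db^{-6}2^{-|i-j|/2}$. Hence $\|Q\|\le6db^{-6}\le a_1/(2v)$. For large $J$, we have $t_j>r_{j-1}$ and $\Delta\le1/100$, so the graph is Ramanujan.

Let $E_j(R)$ be the event that after first reaching level $t_j$, the walk $Y$ takes its next $(k_j-R)^+$ steps toward the mark. This has probability $\min\{1,b^R\delta_j\}$, and it brings $Y$ to a vertex with $\operatorname{sys}\le2R+1$. That vertex is visited by $W$ at a time greater than $r_{j-1}$.

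Suppose that the series in (ii) diverges, and put $R_j:=\lfloor(L_{r_{j-1}}-1)/2\rfloor$ for $j\ge2$. The events $E_j(R_j)$ are independent, and their probabilities have infinite sum. Hence a.s. infinitely many occur, and $\operatorname{sys}(W_n)\le L_n$ infinitely often.

Lastly, fix $L$ and put $R:=\lfloor(L-1)/2\rfloor$ and $m:=r_j-R$, where $j$ is so large that $k_j\ge R$. With probability at least $1-\Delta$, the walk $Y$ reaches level $t_j$ without meeting a mark, and thus in exactly $t_j$ steps. Therefore,
$$\mathbf P[\operatorname{sys}(Y_m)\le L]\ge(1-\Delta)b^R\delta_j\ge cb^{L/2}/m .$$
By the central limit theorem, $D$ visits $m$ at a time within $C\sqrt m$ of $m/v$ with probability at least $1/2$. Some $n$ in that range then has $\mathbf P[D_n=m]\ge c/\sqrt m$, whence
$$\mathbf P[\operatorname{sys}(W_n)\le L]\ge cb^{L/2}n^{-3/2}.$$
When $L=1$, this event says that there is a loop at $W_n$. The next step traverses it with probability $1/d$, so the first bound in (i) is sharp as well. ∎

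## References

Abért, M., Glasner, Y. and Virág, B. (2016). The measurable Kesten theorem. *Ann. Probab.* **44** 1601–1646.

Devyver, B., Fraas, M. and Pinchover, Y. (2014). Optimal Hardy weight for second-order elliptic operator: An answer to a problem of Agmon. *J. Funct. Anal.* **266** 4422–4489.

Fraczyk, M. (2020). Kesten's theorem for uniformly recurrent subgroups. *Ergodic Theory Dynam. Systems* **40** 2778–2787.

Gekhtman, I. and Levit, A. (2023). Stationary random subgroups in negative curvature. arXiv:2303.04237.

Grigorchuk, R. I. (1980). Symmetrical random walks on discrete groups. In *Multicomponent Random Systems* 285–325. Dekker, New York.

Grigorchuk, R., Kaimanovich, V. A. and Nagnibeda, T. (2012). Ergodic properties of boundary actions and the Nielsen–Schreier theory. *Adv. Math.* **230** 1340–1380.

Hille, E. (1948). Non-oscillation theorems. *Trans. Amer. Math. Soc.* **64** 234–252.

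Keller, M., Pinchover, Y. and Pogorzelski, F. (2018). Optimal Hardy inequalities for Schrödinger operators on graphs. *Comm. Math. Phys.* **358** 767–790.

Kesten, H. (1959). Symmetric random walks on groups. *Trans. Amer. Math. Soc.* **92** 336–354.

Li, P. and Wang, J. (2006). Weighted Poincaré inequality and rigidity of complete manifolds. *Ann. Sci. École Norm. Sup. (4)* **39** 921–982.

Lyons, R. and Peres, Y. (2015). Cycle density in infinite Ramanujan graphs. *Ann. Probab.* **43** 3337–3358.

Northshield, S. (1992). Cogrowth of regular graphs. *Proc. Amer. Math. Soc.* **116** 203–205.
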